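\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathcal H}
\newcommand{\ff}{\mathcal F}
\newcommand{\pp}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Inner Horizons and the Universal Area Product]
{Inner Horizons of Distorted Black Holes and the Universal Area Product in Supergravity and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-degenerate stationary axisymmetric black hole, arbitrarily distorted by external fields with the same symmetries, has a smooth inner horizon whenever $J^2+I_4(Q)\neq0$, and that the horizon areas satisfy $A_+A_-=64\pi^2|J^2+I_4(Q)|$. Here $J$ is the angular momentum and $I_4$ is the quartic invariant of the charges. This holds in the four-dimensional theories which reduce to symmetric space sigma models, including $N=8$ supergravity. It extends to five-dimensional supergravity, and to vacuum gravity in any dimension $D$ with $D-3$ rotational symmetries. For the ungauged theories in four and five dimensions, this answers a question of Cveti\v c, Gibbons and Pope. A corresponding lower bound for the area of stable marginally trapped spheres is also proved.
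\end{abstract}

\maketitle

\section{Introduction}
Let $\hh^+$ be the event horizon of a stationary, axisymmetric black hole with area $A_+$, angular momentum $J$ and charge $Q$. We assume that the surface gravity is non-zero and the cosmological constant is zero, and we set Newton's constant equal to $1$. The black hole may be \emph{distorted}: the field equations are imposed only near the horizon, so there can be matter, external fields or other black holes further out. Distorted horizons depend on arbitrary functions. Nevertheless, Ansorg and Hennig \cite{ah,ha} showed that in Einstein--Maxwell theory every real analytic black hole of this kind, with $(J,Q)\neq(0,0)$, has a regular inner horizon, whose area $A_-$ satisfies
\begin{equation}\label{ahformula}
A_+A_-=(8\pi J)^2+(4\pi Q^2)^2 .
\end{equation}

Similar formulae, involving neither the mass nor the values of the scalar fields, hold for the explicit black holes of string theory \cite{larsen,cgp,cc}. There they are interpreted as the level matching condition of a conformal field theory. Cveti\v c, Gibbons and Pope \cite{cgp} asked whether these \emph{universal area products} survive the presence of external fields, and Page and Shoom \cite{pageshoom} conjectured that they do in higher dimensions. As far as we know, the evidence outside four-dimensional Einstein--Maxwell theory consists of explicit families, such as the known black rings \cite{cr}, and of static solutions \cite{as,gjn}.

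The theories considered here are those of Breitenlohner, Maison and Gibbons \cite{bmg}. Let $G\subset SL(m,\R)$ be a connected semisimple group, closed under transposition. Suppose that its Lie algebra contains an $\mathfrak{sl}_2$-triple $E$, $F=E^T$, $H=[E,F]$, such that the eigenspace decomposition of $\ad H$ is
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad \g_2=\R E,\quad \g_{-2}=\R F .
\]
Set $\ip XY=\tr(XY)/\tr(EF)$, so that $\ip HH=2$. Let $\pp=\{b^Tb: b\in G\}$ be the symmetric space of $G$. Define $\pp^\C=\{b^*b:b\in G^\C\}$ likewise, and let $\pp_0\subset\pp$ consist of the elements which commute with $E$, $F$ and $H$. Each $\Phi\in\pp^\C$ gives an inner product $(X,Y)_\Phi=\ip X{\Phi^{-1}Y^*\Phi}$, whose norm satisfies $\|X\|_{b^*\Phi b}=\|\Ad(b)X\|_\Phi$. The space $V=\g_{-1}$ has a symplectic form $\Omega$, a complex structure $\mathcal I_M$ for each $M\in\pp_0$, and a quartic form $I_4$, given by
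\[
[v,v']=\Omega(v,v')F,\qquad \Omega(v,\mathcal I_Mv')=(v,v')_M,\qquad I_4(v)=-\tfrac16\ip{(\ad v)^4E}{E}.
\]
The fields are a four-dimensional Lorentzian metric $g$, scalars $M$ with values in $\pp_0$, and a $V$-valued 2-form $\ff$, which lists the Maxwell fields together with their duals. The field equations are $\dd\ff=0$ and $*\ff=\mathcal I_M\ff$, together with the Euler--Lagrange equations, with respect to $g$ and $M$, of
\[
\operatorname{Scal}(g)-\tfrac14\ip{M^{-1}\nabla_aM}{M^{-1}\nabla^aM}-\tfrac12(\ff_{ab},\ff^{ab})_M .
\]

By a \emph{horizon} we mean the boundary $\hh^+=\{r=0\}$ of a smooth solution on $\R_v\times[0,\epsilon)_r\times S^2$, with the following properties. The fields are invariant under $\xi=\partial_v$ and under the standard rotation field $\eta$ of $S^2$. The field $\xi$ is normal to $\hh^+$, and $\partial_r\,g(\xi,\xi)>0$ there. Thus $\hh^+$ is a non-degenerate Killing horizon, and $r>0$ is the inside of the black hole. Nothing is assumed about the outside.

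Near an $\eta$-invariant sphere $S$, the field equations give potentials $Z$ and $\omega$, with values in $V$ and $\R$, such that
\begin{equation}\label{potentials}
\dd Z=2\,i_\eta\ff,\qquad \tau:=\pm*(\eta^\flat\wedge\dd\eta^\flat)=\dd\omega+\tfrac12\Omega(Z,\dd Z).
\end{equation}
Signs which depend only on orientation conventions are left undetermined, as they play no role. The matrix $n=\exp(Z+\omega F)$ has constant values $n_1$ and $n_2$ on the two components of the axis $\eta=0$. The \emph{charge} $Q\in V$ and the \emph{angular momentum} $J$ are defined by
\[
n_2n_1^{-1}=\exp(4Q+8JF).
\]
A change of the constants of integration multiplies $n$ on the right by a constant, and does not affect them. They are the usual quantities: $Q=\pm\frac1{4\pi}\int_S\ff$, and $J$ is the Komar integral with its electromagnetic correction, in the gauge where $Z$ has opposite values at the two poles. Set
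\[
\Delta:=J^2+I_4(Q).
\]

\subsection{Results}
We prove that $\Delta$ controls the interior of the black hole, whatever the distortion.

\begin{theorem}\label{thm1}
Let $\hh^+$ be a horizon of area $A_+$ in any of these theories. The solution just inside $\hh^+$ continues, with the same symmetries, to a smooth solution on $\mathcal D=\R\times(0,\pi)_t\times S^2$. The level sets of $t$ are Cauchy surfaces of $\mathcal D$, and $\hh^+$ lies at $t=0$.
\begin{enumerate}
\item If $\Delta\neq0$, the solution extends smoothly to a boundary $\hh^-\cong\R\times S^2$ at $t=\pi$. This is a Cauchy horizon and a non-degenerate Killing horizon, and its area satisfies
\begin{equation}\label{product}
A_+A_-=64\pi^2\,|J^2+I_4(Q)| .
\end{equation}
\item If $\Delta=0$, the level sets of $t$ are foliated by spheres whose area is asymptotic to a positive multiple of $(\pi-t)^k$, for some $k\in\{1,2,3,4\}$. In this sense \eqref{product} holds with $A_-=0$.
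\end{enumerate}
\end{theorem}

We obtain the interior from the data on $\hh^+$ by a loop group factorization. Although $G$ is non-compact, the factorization is taken with respect to the compact real form of $G^\C$, so it never breaks down. For $\Delta\ne0$, the solution at time $t$ turns out to be a non-commutative mean of the data over circles of radius $t$ on a round sphere. These circles refocus when $t=\pi$, and this produces the inner horizon. Theorem \ref{thm1a} gives a generalization to higher dimensions.

The same algebra shows which horizon is the larger. Let $l,l'$ be the outgoing and ingoing future null normals of an $\eta$-invariant spacelike sphere. As in \cite{jrd}, the sphere is \emph{stable and marginally trapped} if its expansion along $l$ vanishes, and has non-negative variation along some $\eta$-invariant field $c_1l-c_2l'$ with $c_1\geq0$, $c_2>0$.

\begin{theorem}\label{thm2}
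In an axisymmetric solution of any of these theories, not necessarily stationary, a stable marginally trapped invariant sphere has area at least $8\pi|\Delta|^{1/2}$. In particular, if $\hh^+$ has a stable cross-section, then
\[
A_-\leq 8\pi|\Delta|^{1/2}\leq A_+ .
\]
\end{theorem}

\subsection{Applications}\label{applications}
\subsubsection{Applications of Theorem \ref{thm1}}
The algebra $\mathfrak{sl}(2,\R)$ gives vacuum gravity, and $\mathfrak{sl}(3,\R)$ gives Kaluza--Klein theory. In the latter case, in terms of elementary matrices, $E=e_{13}$ and $v=\alpha e_{21}+\beta e_{32}$. Then $(\ad v)^4E=6v^2Ev^2$, so
\begin{equation}\label{sl3}
I_4(v)=-\alpha^2\beta^2 .
\end{equation}
Einstein--Maxwell theory corresponds to $\mathfrak{su}(2,1)$. The same computation with $\beta=i\bar\alpha$ gives $I_4=|Q|^4/4$, and we recover \eqref{ahformula} without the assumption of analyticity.

Further cases are the reduction of minimal five-dimensional supergravity, with $\g=\mathfrak g_{2(2)}$; the STU model, with $\mathfrak{so}(4,4)$; $N=4$ supergravity, with $\mathfrak{so}(8,2+p)$; and $N=8$ supergravity, with $\mathfrak e_{8(8)}$ \cite{bmg}. In the last case $I_4$ is a multiple of Cartan's quartic invariant of $E_{7(7)}$. Five-dimensional black holes and black rings are treated in Section \ref{fived}. Gauged supergravities, which are also discussed in \cite{cgp}, are not covered by our method.

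The linear system used in the proof is that of Belinskii and Zakharov \cite{bz}. Solving such equations by factorizing a matrix function of one variable goes back to Ward \cite{ward} and to Breitenlohner and Maison \cite{bm}. Positive definite data were used by Mason \cite{mason} to obtain global anti-self-dual Yang--Mills fields in split signature. Ansorg and Hennig proceed differently, by a B\"acklund transformation in \cite{ah}, and by integrating a linear system along the boundary of the interior region in \cite{ha}.

\subsubsection{Applications of Theorem \ref{thm2}}
Area inequalities of this type have been proved one theory at a time: in vacuum \cite{dr,jrd,hollands}, in Einstein--Maxwell theory \cite{hca,gjr}, with a dilaton or axion \cite{yazadjiev,rogatko}, and in minimal five-dimensional supergravity \cite{akk}. Theorem \ref{thm2} applies to all the theories above, in particular to $N=8$ supergravity with all $56$ charges. Its proof adapts the comparison with geodesics used in \cite{gjr}.

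%==========================================
\section{Proof of Theorem \ref{thm1}}
We first recall the reduction to three dimensions \cite{bmg}. Away from the axis, write
\begin{equation}\label{kk}
g=f(\dd\phi+\mathcal A)^2+f^{-1}h,\qquad \eta=\partial_\phi,
\end{equation}
and set $\Phi=n^Tf^HMn$ and $C=\Phi^{-1}\dd\Phi$. The variables $(f,M,Z,\omega)$ are global horospherical coordinates on $\pp$. Since $\dd n\,n^{-1}=\dd Z+\tau F$, we have
\begin{equation}\label{target}
\tfrac14\ip CC=\frac{\dd f^2+\tau^2}{2f^2}+\frac{\|\dd Z\|_M^2}{2f}+\tfrac14\ip{M^{-1}\dd M}{M^{-1}\dd M}.
\end{equation}
The field equations are equivalent to
\begin{equation}\label{threed}
\operatorname{Ric}(h)=\tfrac14\ip CC,\qquad \dd*_hC=0 .
\end{equation}
Given a solution of \eqref{threed}, the four-dimensional fields are recovered from \eqref{kk} and
\begin{equation}\label{recover}
\dd\mathcal A=\pm f^{-2}*_h\tau,\qquad \ff=\ff_0-\mathcal I_M*\ff_0,\qquad \ff_0=\tfrac12(\dd\phi+\mathcal A)\wedge\dd Z .
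\end{equation}

We will use metrics of the form
\begin{equation}\label{hform}
h=\sin^2\theta\,\big(\ell^2(-\dd t^2+\dd\theta^2)+\sin^2t\,\dd s^2\big),
\end{equation}
with $\ell$ and $\Phi$ depending only on $(t,\theta)\in(0,\pi)^2$. Put $x=\cos t$, $y=\cos\theta$ and $\rho=\sin t\sin\theta$. The equation for $\Phi$ is then
\begin{equation}\label{wave}
\partial_t(\rho\,C_t)=\partial_\theta(\rho\,C_\theta),
\end{equation}
which does not involve $\ell$. We can take $\mathcal A=\alpha\,\dd s$, where
\begin{equation}\label{alpha}
\dd\alpha=\pm f^{-2}\big((1-x^2)\tau_x\,\dd y+(1-y^2)\tau_y\,\dd x\big),\qquad \tau=\tau_x\dd x+\tau_y\dd y .
\end{equation}
The first axis is $y=1$ and the second is $y=-1$. Set $a=f/(1-y^2)$. We call $\Phi$ \emph{regular} over an interval $I\subset[-1,1]$ if $\log a$, $M$, $Z$ and $\omega$ are smooth functions of $(x,y)\in I\times[-1,1]$ and, near the $j$-th axis,
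\begin{equation}\label{regular}
nn_j^{-1}=\exp\big((1-y^2)Z'+(1-y^2)^2\omega'F\big)
\end{equation}
with $Z'$ and $\omega'$ smooth. We will repeatedly use Whitney's theorem that a smooth even function is a smooth function of the square of its variable, also in the presence of parameters.

The first lemma is a form of the standard choice of coordinates for spacetimes with two Killing fields; compare \cite{chrusciel}.

\begin{lemma}\label{coordinates}
After multiplying $\xi$ by a constant, $h$ has the form \eqref{hform} just inside $\hh^+$, with $\xi=\partial_s$ and $\hh^+$ at $t=0$. The map $\Phi$ is regular over an interval containing $x=1$. The function $\ell$ is positive and smooth in $(x,y)$, and $\ell=a$ on the axes.
\end{lemma}

\begin{proof}
The derivatives $\xi Z$ and $\xi\omega$ are constant, and vanish on the axis. Hence $\xi\Phi=0$, and $\operatorname{Ric}(h)(\xi,\cdot)=0$. It follows that the scalar twist $*_h(\xi^\flat\wedge\dd\xi^\flat)$ is constant. It vanishes on $\hh^+$, where $\xi$ is normal to a hypersurface. Thus $h=h_2+\rho^2\dd s^2$, where for the moment $\rho^2$ denotes $h(\xi,\xi)$. The equation $\operatorname{Ric}(h)(\xi,\xi)=0$ says that $\rho$ solves the wave equation of $h_2$.

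Let $\vartheta$ be the polar angle of $S^2$ and $y_0=\cos\vartheta$. Smooth invariant functions are smooth in $(r,y_0)$. The functions $g(\xi,\eta)$ and $g^{-1}(\dd r,\dd y_0)$ vanish on $\hh^+$ and on the axis, so they are divisible by $r\sin^2\vartheta$. We have $\nabla r=c\,\xi+O(r)$ with $c\neq0$, and $\xi r=0$ then gives $g^{-1}(\dd r,\dd r)=-c^2g(\xi,\xi)+O(r^2)$. Therefore, for small $r$, the functions
\[
\frac{f}{\sin^2\vartheta},\qquad \frac{\rho^2}{r\sin^2\vartheta},\qquad -\frac{g^{-1}(\dd r,\dd r)}{r},\qquad \frac{g^{-1}(\dd y_0,\dd y_0)}{\sin^2\vartheta}
\]
are smooth and positive.

Put $r=\sigma^2$. The inverse of $h_2/f$ is $g^{-1}$ restricted to differentials of invariant functions. So $h_2/f$ extends to a smooth Lorentzian metric on a cylinder $|\sigma|<\epsilon'$, $\vartheta\in\R/2\pi\mathbb Z$, invariant under $\sigma\mapsto-\sigma$ and $\vartheta\mapsto-\vartheta$. The function $\rho$ extends smoothly and is odd under both reflections.

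On $\sigma=0$, the normal derivative of $\rho$ times the length element is a positive multiple of $\sin\vartheta\,\dd\vartheta$. Scale $\xi$ so that its integral over $[0,\pi]$ is $2$. It then equals $\sin\theta\,\dd\theta$, for an odd diffeomorphism $\vartheta\mapsto\theta$ of the circle. Extend $\theta$ to null coordinates $\theta\pm t$, with $t=0$ on $\sigma=0$. These coordinates are compatible with both reflections. Now $\rho$ and $\sin t\sin\theta$ solve the wave equation with the same Cauchy data, so they agree. This gives \eqref{hform}, and the smoothness in $(x,y)$ of $\log\ell$, $\log a$, $M$, $Z$ and $\omega$. Smoothness of $g$ requires $|\nabla f|^2/4f\to1$ at the axis, which is the condition $\ell=a$.

To prove \eqref{regular}, choose the constants so that $n_j=1$. Then $Z$, $\omega$ and $\tau_x$ are divisible by $1-y^2$. The form \eqref{alpha} is closed, and the coefficient of $(1-y^2)^{-2}$ in this equation shows that $\tau_y=0$ on the axis. By \eqref{potentials}, $\partial_y\omega=0$ there, as required.
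\end{proof}

We next put the two axes into a common normal form. Set $E_j=\Ad(n_j^{-1})E$. Let $z_1$ be a complex variable with $|z_1|=\tan(\theta/2)$, and let $z_2=1/z_1$. The matrix $H$ is symmetric with integer eigenvalues, so $z^H\in G^\C$ is defined for $z\neq0$.

\begin{lemma}\label{normalform}
There are $b\in G$ and $w\in G\cap SO(m)$ such that $H_1=H$ and $H_2=wHw^{-1}$ commute and, with
\[
K=H_1+H_2,\qquad k=\tfrac12\ip KK,\qquad \Psi=b^{-T}\Phi\, b^{-1},\qquad \hat\Psi_j=\bar z_j^{-H_j}\Psi z_j^{-H_j},
\]
the following hold.
\begin{enumerate}
\item $\ip{E_1}{E_2}=-64\Delta$, and $k\in\{0,\dots,4\}$. We have $K=0$ if and only if $\Delta\neq0$. In that case $\Ad(b)E_1\in\R E$ and $\Ad(b)E_2\in\R F$.
\item $\Phi$ is regular over $I$ if and only if each $\hat\Psi_j$ is smooth in $(x,z_j)\in I\times\C$. In that case $4a=\|\Ad(b)E_j\|_{\hat\Psi_j}$ at $z_j=0$.
\end{enumerate}
\end{lemma}

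\begin{proof}
Let $P$ be the parabolic subgroup of those $p\in G$ for which $z^Hpz^{-H}$ is polynomial in $z$. It preserves the line $\R E$. Choose a maximal abelian space of symmetric matrices in $\g$ containing $H$. By the Bruhat decomposition, $n_1n_2^{-1}=b_1^{-1}wb_2$, with $b_j\in P$ and with $w$ orthogonal and normalizing this space. Put $b=b_1n_1=wb_2n_2$. Then $\Ad(b)E_1$ is a multiple of $E$, and $\Ad(b)E_2$ is a multiple of $\Ad(w)E$.

(1) We have $[F,E]=-H$, $(\ad Q)^2H=0$ and $(\ad F)^2E=-2F$. Hence
\[
\ip{E_1}{E_2}=\ip{e^{\ad(4Q+8JF)}E}{E}=-64J^2+\tfrac{4^4}{4!}\ip{(\ad Q)^4E}{E}=-64\Delta .
\]
This is the quartic distance function of \cite{gkn}. For $X\in\g_0$, pairing with $F$ shows that $[X,E]=\ip XH E$. Conjugating by $w$, we see that $\Ad(w)E$ is an eigenvector of $\ad H$ with eigenvalue $\ip{H_1}{H_2}=k-2$. It pairs non-trivially with $E$ exactly when it lies in $\g_{-2}$, that is, when $k=0$. As $K$ is symmetric, this means $K=0$.

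(2) Put $\Phi_j=n_j^{-T}\Phi n_j^{-1}$ and $z=z_j$, and let $Z,\omega$ now denote the coordinates of $nn_j^{-1}$. Then
\begin{equation}\label{cholesky}
\bar z^{-H}\Phi_jz^{-H}=\hat n^*\,(f/|z|^2)^HM\,\hat n,\qquad \hat n=\exp(z^{-1}Z+z^{-2}\omega F).
\end{equation}
This is the block Cholesky factorization with respect to the eigenspaces of $H$, and its factors depend smoothly on the matrix. The determinant is $1$, so a smooth extension to $z=0$ is positive definite. Thus the left side is smooth exactly when $\log(f/|z|^2)$, $M$, $Z/z$ and $\omega/z^2$ are smooth. Since $f,M,Z,\omega$ depend only on $x$ and $|z|$, this is regularity at the $j$-th axis. The matrix $\hat\Psi_j$ is obtained from \eqref{cholesky} by congruence with the invertible polynomial $z^Hb_j^{-1}z^{-H}$, followed by conjugation with $w$ if $j=2$. This proves the equivalence. Finally, as the axis is approached,
\begin{equation}\label{norm}
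\|E_j\|_\Phi=f\,\big\|\Ad\big(\exp(f^{-1/2}Z+f^{-1}\omega F)\big)E\big\|_M=f\,(1+o(1)).
\end{equation}
Since $\|\Ad(b)E_j\|_{\hat\Psi_j}=|z|^{-2}\|E_j\|_\Phi$ and $f/|z|^2\to4a$, the last assertion follows.
\end{proof}

Note that $\Psi$ satisfies \eqref{wave} if and only if $\Phi$ does, and has the same $\ip CC$. We will construct it using the Iwasawa decomposition for the compact real form $U=G^\C\cap SU(m)$.

\begin{theorem}[{\cite[Theorem 8.1.1 and Section 8.6]{ps}}]\label{iwasawa}
Let $\Lambda G^\C$ be the group of smooth loops in $G^\C$. Let $\Lambda^+G^\C$ be the subgroup of boundary values of holomorphic maps from the unit disc to $G^\C$, and let $\Lambda_*U$ be the group of based loops in $U$. Then multiplication $\Lambda_*U\times\Lambda^+G^\C\to\Lambda G^\C$ is a diffeomorphism.
\end{theorem}

Let $L(\lambda)$, $|\lambda|=1$, be a smooth loop in $\pp^\C$. Applying the theorem to $L^{1/2}$ gives $L=Y^*Y$, where $Y\in\Lambda^+G^\C$ depends smoothly on $L$. By Schwarz reflection, $Y$ is unique up to a constant unitary factor on the left. We can therefore define the mean
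\[
\mu(L):=Y(0)^*Y(0)\in\pp^\C .
\]
By uniqueness, $\mu$ is unchanged by rotations of $\lambda$, commutes with constant congruences, and fixes constant loops. If $\overline{L(\bar\lambda)}=L(\lambda)$, then $\mu(L)$ is real, and so lies in $\pp$.

For $u=(u_1,u_2)\in S^3\subset\C^2$, define $\theta$ by $|u_1|=\sin(\theta/2)$, and set $z_1=u_1/u_2$ and $u^\perp=(-\bar u_2,\bar u_1)$. Put
\[
B(u)=u_1^{H_1}u_2^{H_2}=z_1^{H_1}u_2^K=z_2^{H_2}u_1^K,\qquad N(u)=B(u)^{-*}\,\Psi(0,\theta)\,B(u)^{-1},
\]
where $\Psi(0,\theta)$ is given by the horizon. By Lemmas \ref{coordinates} and \ref{normalform}, $N$ extends to a smooth map $S^3\to\pp^\C$. For $t\in\R$, define
\begin{equation}\label{mean}
N_t(u)=\mu\Big(\lambda\mapsto N\big(\cos\tfrac t2\;u+\lambda\sin\tfrac t2\;u^\perp\big)\Big).
\end{equation}
This is smooth on $\R\times S^3$ and even in $t$, and $N_0=N$.

Let $\varepsilon\in S^1\times S^1$ act on $u$ componentwise. Replacing $u$ by $\varepsilon u$ multiplies the circle in \eqref{mean} by $\varepsilon$ and rotates $\lambda$. Hence
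\begin{equation}\label{equivariance}
N_t(\varepsilon u)=B(\varepsilon)N_t(u)B(\varepsilon)^{-1}.
\end{equation}
In particular, $N_t$ commutes with $H_j$ where $u_j=0$. At $t=\pi$ the loop in \eqref{mean} is $\lambda^KN(u^\perp)\lambda^{-K}$, so rotation invariance shows that $N_\pi$ commutes with $K$.

\begin{proposition}\label{prop1}
The formula
\begin{equation}\label{solution}
\Psi(t,\theta)=(\cos\tfrac t2)^K\,B(u)^*N_t(u)B(u)\,(\cos\tfrac t2)^K
\end{equation}
defines a $\pp$-valued solution of \eqref{wave} with the given values at $t=0$. The corresponding $\Phi$ is regular over $(-1,1]$. If $K=0$, it is regular over $[-1,1]$, and
\begin{equation}\label{antipodal}
\hat\Psi_1=\hat\Psi_2=N_t(u),\qquad N_\pi(u)=N(u^\perp).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{equivariance}, the right side of \eqref{solution} depends only on $t$ and $\theta$. For real $u$ the loop in \eqref{mean} satisfies the reality condition above, so $\Psi$ has values in $\pp$. The expressions for $B(u)$ show that $\hat\Psi_j$ is smooth in $(t,z_j)$ for $|t|<\pi$, and it is even in $t$. Lemma \ref{normalform} then gives regularity over $(-1,1]$. If $K=0$, then $N(\lambda u)=N(u)$ for $|\lambda|=1$. This gives \eqref{antipodal}, and shows that $N_t$ is $2\pi$-periodic in $t$. Being even, it is then smooth in $x\in[-1,1]$.

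It remains to verify \eqref{wave}. By continuity we may work away from the diagonals $t=\theta$ and $t+\theta=\pi$. There $\rho$ and $\beta=\cos t\cos\theta$ are conformal coordinates, because $\beta\pm\rho=\cos(t\mp\theta)$. Take $u=(\sin\frac\theta2,\cos\frac\theta2)$. The circle in \eqref{mean} has components
\[
p=\cos\tfrac t2\sin\tfrac\theta2-\lambda\sin\tfrac t2\cos\tfrac\theta2,\qquad
q=\cos\tfrac t2\cos\tfrac\theta2+\lambda\sin\tfrac t2\sin\tfrac\theta2 ,
\]
and neither vanishes at $\lambda=0$ or on $|\lambda|=1$. With $\chi=\beta+\frac12\rho(\lambda+\lambda^{-1})$, we have
\begin{equation}\label{chi}
1-\chi=2p(\lambda)p(\lambda^{-1}),\qquad 1+\chi=2q(\lambda)q(\lambda^{-1}).
\end{equation}
Write $N(p,q)=Y^*Y$ as above, and set $X=Yp^{H_1}q^{H_2}$. Then $\Psi=X(0)^*X(0)$. On the unit circle, $X^*X=\Psi(0,\arccos\chi)$ is a function of $\chi$ alone.

The operators
\[
D_1=\partial_\beta-\lambda\partial_\rho+\rho^{-1}\lambda^2\partial_\lambda,\qquad
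D_2=\partial_\rho-\lambda\partial_\beta+\rho^{-1}\lambda\partial_\lambda
\]
annihilate $\chi$. The polynomials $p$ and $q$ have no zero at $\pm1$, so in each product in \eqref{chi} the two factors have different zeros. Applying $D_i$ to \eqref{chi} shows that $D_ip$ is divisible by $p$, and $D_iq$ by $q$. Consequently
\[
W_i:=(D_iX)X^{-1}=(D_iY)Y^{-1}+Y\Big(\frac{D_ip}{p}H_1+\frac{D_iq}{q}H_2\Big)Y^{-1}
\]
is holomorphic on the whole disc, even when $p$ or $q$ has a zero there.

On the unit circle $\lambda\partial_\lambda=-i\,\partial/\partial\arg\lambda$, so $\bar D_1=-\lambda^{-1}D_2$. The equation $D_1(X^*X)=0$ therefore reads $W_1=\lambda W_2^*$. Comparing Fourier coefficients,
\[
W_1=w_1+\lambda w_2^*,\qquad W_2=w_2+\lambda w_1^*,
\]
with $w_i$ independent of $\lambda$. Expand $X=X_0(1+\lambda X_1+\cdots)$ in the equations $D_iX=W_iX$. The constant terms give $\partial_\beta X_0=w_1X_0$ and $\partial_\rho X_0=w_2X_0$. The linear terms give
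\begin{align*}
\partial_\beta X_1&=X_0^{-1}(w_2+w_2^*)X_0=\Psi^{-1}\partial_\rho\Psi,\\
\rho^{-1}\partial_\rho(\rho X_1)&=X_0^{-1}(w_1+w_1^*)X_0=\Psi^{-1}\partial_\beta\Psi .
\end{align*}
Hence $\partial_\rho(\rho\Psi^{-1}\partial_\rho\Psi)=\partial_\beta(\rho\Psi^{-1}\partial_\beta\Psi)$. By conformal invariance, this is \eqref{wave}.
\end{proof}

\begin{lemma}\label{unique}
For small $t$, the solution \eqref{solution} agrees with that of the given black hole.
\end{lemma}

\begin{proof}
Write $z=z_1$ and $\hat\Psi=\hat\Psi_1$. Since $\Psi$ depends on $z$ only through $|z|$, equation \eqref{wave} is
\[
(\partial_t+\cot t)(\Psi^{-1}\Psi_t)=(1+|z|^2)^2\,\partial_{\bar z}(\Psi^{-1}\Psi_z).
\]
This form of the equation is preserved by congruence with a holomorphic function of $z$. So $\hat\Psi$ satisfies it too, by continuity also at $z=0$. With $\nabla$ denoting the derivative on the round sphere, we obtain
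\[
\hat\Psi_{tt}+\cot t\,\hat\Psi_t-\nabla^2\hat\Psi=\hat\Psi_t\hat\Psi^{-1}\hat\Psi_t-(1+|z|^2)^2\hat\Psi_{\bar z}\hat\Psi^{-1}\hat\Psi_z .
\]
Let $W$ be the difference of the two solutions. Both are smooth in $x$, so $W=W_t=0$ at $t=0$. Let $\mathcal E(t)$ be the integral of $|W|^2+|W_t|^2+|\nabla W|^2$ over the cap $\theta\leq2\pi/3-t$. In the derivative of $\mathcal E$, the boundary flux and the term $-2\cot t\,|W_t|^2$ are non-positive, and the rest is bounded by a constant times $\mathcal E$. Hence $\mathcal E=0$. The same argument applies to $\hat\Psi_2$, and the two caps cover the sphere for $t<\pi/6$.
\end{proof}

From now on $\Phi$ denotes the solution of Proposition \ref{prop1}.

\begin{lemma}\label{factor}
The function $\ell$ continues as $\ell=\cos^k(t/2)\,e^\nu$, with $\nu$ smooth in $(x,y)\in[-1,1]^2$, so that \eqref{hform} solves \eqref{threed}. We have $\ell=a$ on the axes. The function $\ell$ is constant on $x=1$ and, if $k=0$, on $x=-1$.
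\end{lemma}

\begin{proof}
Let subscripts $\pm$ refer to $\partial_\pm=\partial_t\pm\partial_\theta$. Thus $\rho_\pm=\sin(\theta\pm t)$ and $\rho_{+-}=0$. With $\gamma=\log(\ell\sin\theta)$, the equations for $h$ are
\begin{equation}\label{constraints}
2\rho_\pm\gamma_\pm=\rho_{\pm\pm}+\tfrac14\rho\ip{C_\pm}{C_\pm},\qquad \gamma_{+-}=-\tfrac18\ip{C_+}{C_-}.
\end{equation}
Equation \eqref{wave} and the Maurer--Cartan equation give
\begin{equation}\label{transport}
\partial_\mp\big(\rho\ip{C_\pm}{C_\pm}\big)=-\rho_\pm\ip{C_+}{C_-}.
\end{equation}
So, away from the diagonals, the first two equations in \eqref{constraints} are compatible and imply the third. In terms of $\nu$ they read
\begin{equation}\label{nu}
\rho_\pm\nu_\pm=S_\pm:=\frac\rho8\ip{C_\pm}{C_\pm}-\frac{\sin t}{\sin\theta}+\frac k2\rho_\pm\tan\frac t2 .
\end{equation}
We must show that $S_\pm/\rho_\pm$ is smooth on the diagonals and on the boundary of the square.

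Put $L=N_t(\sin\frac\theta2,\cos\frac\theta2)$ and $X^\sharp=X+L^{-1}XL$. By \eqref{solution}, $C$ is conjugate to $T\,\dd t/\sin t+\Theta\,\dd\theta/\sin\theta$, where
\begin{align*}
T&=\sin t\;L^{-1}\partial_tL-\sin^2\tfrac t2\;K^\sharp,\\
\Theta&=\sin\theta\;L^{-1}\partial_\theta L+\cos^2\tfrac\theta2\;H_1^\sharp-\sin^2\tfrac\theta2\;H_2^\sharp .
\end{align*}
These are smooth on $\R^2$. Reflection in a side of the square conjugates $L$, $T$ and $\Theta$ by one of the constant matrices $B(\pm1,\pm1)$. The scalar products of $T$ and $\Theta$ are therefore smooth in $(x,y)\in[-1,1]^2$. The commutation properties noted after \eqref{equivariance} give
\[
T|_{x=1}=0,\qquad T|_{x=-1}=-2K,\qquad \Theta|_{y=1}=2H_1,\qquad \Theta|_{y=-1}=-2H_2 .
\]
It follows that $S_\pm=\rho R_1\pm R_2$, where
\[
R_1=\frac{\ip TT+4kx(1-x)}{8(1-x^2)}+\frac{\ip\Theta\Theta-8}{8(1-y^2)},\qquad
R_2=\frac{\ip T\Theta}{4}+\frac k2(1-x)y
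\]
are smooth on $[-1,1]^2$. In particular, $S_\pm=0$ on $t=0$, and also on $t=\pi$ if $k=0$.

The diagonal on which $\rho_\pm=0$ is tangent to $\partial_\mp$, and $\sin t=\sin\theta$ along it. By \eqref{transport}, $S_\pm$ is constant on this diagonal. It vanishes at the end $t=0$, hence everywhere on the diagonal. By reflection, $S_\pm$ vanishes on the whole zero set of $\rho_\pm$ in $\R^2$. The zeros of $\rho_\pm$ are simple, so \eqref{nu} defines a smooth closed 1-form $\dd\nu$ on $\R^2$. It is invariant under the reflections, and so are its primitives. Thus $\nu$ is smooth in $(x,y)$. By Lemma \ref{unique}, we can choose the additive constant so that $\ell$ is the given function for small $t$. The vanishing of $S_\pm$ gives the statements about $x=\pm1$.

Finally, \eqref{target} and \eqref{regular} show that, near the axes,
\[
\tfrac18\ip{C_\pm}{C_\pm}=\cot^2\theta\pm\cot\theta\;\partial_\pm\log a+O(1).
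\]
Substituting in \eqref{nu} gives $\partial_t\log\ell=\partial_t\log a$ on the axes. Since $\ell=a$ there for small $t$, the same is true for all $t$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
Let $I=[-1,1]$ if $\Delta\neq0$, and $I=(-1,1]$ otherwise. By \eqref{regular}, $\tau_x$ is divisible by $(1-y^2)^2$ and $\tau_y$ by $1-y^2$. So the function $\alpha$ of \eqref{alpha} is smooth on $I\times[-1,1]$, and is constant in $y$ when $x=\pm1$. Let $\ell_1(x)$ and $\alpha_1(x)$ be the values of $\ell$ and $\alpha$ at $y=1$. Define coordinates $v$ and $\varphi$ by
\[
\dd s=\dd v+\frac{\ell_1\,\dd x}{1-x^2},\qquad \dd\phi=\dd\varphi-\frac{\alpha_1\ell_1\,\dd x}{1-x^2}.
\]
The metric \eqref{kk} becomes
\begin{equation}\label{metric}
\begin{split}
g&=\frac1a\Big((1-x^2)\dd v^2+2\ell_1\,\dd v\,\dd x+\frac{\ell_1^2-\ell^2}{1-x^2}\dd x^2\Big)+\frac{\ell^2}{a}\dd\theta^2+a\sin^2\theta\;e^2,\\
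e&=\dd\varphi+\alpha\,\dd v+\frac{(\alpha-\alpha_1)\ell_1}{1-x^2}\dd x .
\end{split}
\end{equation}
Both quotients by $1-x^2$ are smooth, by Lemma \ref{factor} and the property of $\alpha$ just noted. Regard $(\theta,\varphi)$ as polar coordinates on $S^2$. Since $\ell=a$ on the axes, the tensor
\[
\frac{\ell^2}a\dd\theta^2+a\sin^2\theta\,\dd\varphi^2=a\,g_{S^2}+\frac{\ell^2-a^2}{a(1-y^2)}\dd y^2
\]
is smooth, as are the forms $\sin^2\theta\,\dd\varphi$ and $\dd\varphi\wedge\dd y$. Thus $g$ is a smooth Lorentzian metric on $\R\times I\times S^2$. The scalars are smooth. So is $\ff$, by \eqref{recover}, because $\partial_xZ$ is divisible by $1-y^2$. The field equations hold on a dense set, hence everywhere.

Let $\mathcal D$ be the part $|x|<1$. There $\dd x$ is timelike. The metric is independent of $v$ and $S^2$ is compact, so causal curves have bounded coordinate speed over compact intervals of $x$. Hence the level sets of $t$ are Cauchy surfaces.

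For small $t>0$, and away from the axes, this solution is isomorphic to the given one. Indeed, both come from the same pair $(h,\Phi)$ on a simply connected orbit space. The isomorphism preserves $t$, so it is also an isometry of the Riemannian metrics obtained by reversing the sign of $g$ along $\nabla t$. It therefore extends smoothly over the axes, which have codimension two.

The spheres of constant $t$ and $s$ have area
\[
2\pi\int_{-1}^1\ell\,\dd y=2\pi\cos^k\tfrac t2\int_{-1}^1e^\nu\,\dd y .
\]
Together with Lemma \ref{normalform}, this proves part (2).

Suppose now that $\Delta\neq0$, so that $K=0$. By \eqref{metric}, the boundary $\hh^-=\{x=-1\}$ is null, and is generated by the Killing field $\partial_v-\alpha_1(-1)\partial_\varphi$. The squared norm of this field has a simple zero there. The generators are inextendible null curves which never meet $\mathcal D$. So $\hh^-$ is a non-degenerate Killing horizon and a Cauchy horizon.

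On each horizon the area is $4\pi\ell$, which is the value of $4\pi a$ at either pole. We evaluate $A_+$ at the pole $u=(0,1)$, and $A_-$ at the pole $u=(1,0)$. By \eqref{antipodal}, the matrix $\hat\Psi_j$ has the same value $L=N(0,1)$ at these two points. Write $\Ad(b)E_1=c_1E$ and $\Ad(b)E_2=c_2F$. Lemma \ref{normalform} gives
\[
A_+=\pi|c_1|\,\|E\|_L,\qquad A_-=\pi|c_2|\,\|F\|_L,\qquad c_1c_2=-64\Delta .
\]
Since $L$ commutes with $H$, it has $E$ and $F$ as eigenvectors in the adjoint representation. The eigenvalues are reciprocal, because $\ip EF$ is preserved. Hence $\|E\|_L\|F\|_L=1$, and \eqref{product} follows.
\qed

\begin{remark}
Equation \eqref{antipodal} gives all the potentials on the inner horizon in closed form:
\[
\Psi(\pi,\theta)=(-\tan^2\tfrac\theta2)^H\;\Psi(0,\pi-\theta)\;(-\tan^2\tfrac\theta2)^H .
\]
Relations between antipodal points of the two horizons were found in \cite{ah,ha} for Einstein--Maxwell theory, and in \cite{as} for static five-dimensional black holes.
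\end{remark}

\begin{remark}
By \eqref{metric}, the surface gravities of $\partial_v-\alpha_1(\pm1)\partial_\varphi$ on the two horizons have absolute value $1/\ell_1(\pm1)$. Hence $|\kappa_+|A_+=|\kappa_-|A_-$. This relation, discussed for explicit solutions in \cite{clz}, therefore also survives distortion.
\end{remark}

\subsection{Generalization of Theorem \ref{thm1}}
Consider vacuum gravity in dimension $D=d+3$. Define a horizon as before, with $S^2$ replaced by a closed $(d+1)$-manifold $S$, and $\eta$ by an action of the torus $T^d$. We assume that $S/T^d$ is an interval, that the action is free over its interior, and that the isotropy groups over its ends are circles. This includes $S^2\times T^{d-1}$ and the products of $S^3$ or a lens space with $T^{d-2}$; see \cite{hy}. Let $\eta_1$ and $\eta_2$ be $2\pi$-periodic generators of the two circles, and let $J_i=\frac1{16\pi}\int_S*\dd\eta_i^\flat$.

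\begin{theorem}\label{thm1a}
The conclusions of Theorem \ref{thm1} hold for such a horizon, with $S^2$ replaced by $S$ and $\Delta$ by $J_1J_2$. In particular, if $J_1J_2\neq0$, there is a smooth inner horizon, and $A_+A_-=64\pi^2|J_1J_2|$.
\end{theorem}

\begin{proof}
If $\eta_1$ and $\eta_2$ are proportional, choose signs so that they are equal, and extend $e_1=\eta_1$ to a basis of the lattice of $2\pi$-periodic generators. Otherwise, choose a sublattice of finite index with a basis $e_1=\eta_1$, $e_2=\eta_2-\eta_1$, $e_3,\dots,e_d$. This defines a finite cover of $S$, whose deck group lies in the covering torus. Areas and Komar integrals are multiplied by the degree, so we may work on the cover.

In both cases $e_2,\dots,e_d$ generate a free action of $T^{d-1}$ with quotient $S^2$. Kaluza--Klein reduction gives a four-dimensional horizon for $G=SL(d+1,\R)$ and $E=e_{1,d+1}$, and divides areas by $(2\pi)^{d-1}$. Apply Theorem \ref{thm1}. The extended spacetime retracts onto the original region, so the torus bundle, its connection and the lifted Killing fields extend with it. The isotropy groups are unchanged, so the deck group still acts freely.

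It remains to compute $\Delta$. The reduced field is Maison's matrix \cite{maison,bmg}, that is, the quadratic form
\[
\Phi(X,c)=\Gamma(X,X)+(\omega(X)+c)^2/\det\Gamma,\qquad (X,c)\in\R^d\oplus\R .
\]
Here $\Gamma$ is the Gram matrix of the $e_i$, and $\dd\omega(X)=\pm*(e_1^\flat\wedge\dots\wedge e_d^\flat\wedge\dd X^\flat)$. The dual form is
\[
\Phi^{-1}(\sigma,c)=\Gamma^{-1}(\sigma-c\,\omega,\sigma-c\,\omega)+c^2\det\Gamma .
\]
The matrix $E_j=n_j^{-1}En_j$ is the product of a column with first entry $1$ and a row with last entry $1$. By \eqref{cholesky}, their norms with respect to $\Phi$ and $\Phi^{-1}$ tend to zero at the $j$-th pole. If $\omega_j$ is the value of $\omega$ there, the column must be $(\eta_j,-\omega_j(\eta_j))$, and the row must be $(\omega_j,1)$. Therefore
\[
64\Delta=-\tr(E_1E_2)=(\omega_2-\omega_1)(\eta_1)\cdot(\omega_2-\omega_1)(\eta_2).
\]
Integration over the torus orbits gives $J_i=\pm\frac18(2\pi)^{d-1}(\omega_2-\omega_1)(\eta_i)$, and the result follows.
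\end{proof}

%==========================================
\section{Proof of Theorem \ref{thm2}}
Let $S$ be the sphere, and $\kappa$ its Gauss curvature. Choose invariant null normals with $g(l,l')=-1$, and let $\varpi=g(\nabla l,l')$ be the normal connection form. Our theories satisfy the null energy condition, so we may use the following result.

\begin{lemma}[From Lemma 1 in \cite{jrd}]\label{stability}
Suppose that $S$ is stable and marginally trapped, and that the null energy condition holds. Then, for every smooth invariant function $\psi$,
\[
\int_S\big(|\nabla\psi|^2+\kappa\psi^2\big)\geq\int_S\psi^2\big(f^{-1}\varpi(\eta)^2+\operatorname{Ein}(l,l')\big),
\]
where $\operatorname{Ein}$ is the Einstein tensor.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{thm2}:}
Write the area of $S$ as $4\pi\ell$, and its metric as $\ell^2f^{-1}\dd y^2+f\,\dd\phi^2$, with $|y|\leq1$. Then $\kappa=-f''/2\ell^2$, and $f/(1-y^2)\to\ell$ at the poles. Let $e=\ell^{-1}f^{1/2}\partial_y$. We have $\tau(e)=\pm2f^{1/2}\varpi(\eta)$, and $\varpi(\eta)=O(f)$. So $Z=O(f)$ and $\omega=O(f^2)$ near the $j$-th pole, in the gauge $n_j=1$. Thus \eqref{norm} holds on $S$.

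The field equations give
\[
\operatorname{Ein}(l,l')=\frac{\|\dd Z(e)\|_M^2}{4f}+\tfrac18\ip{M^{-1}\dd M(e)}{M^{-1}\dd M(e)}.
\]
By \eqref{target}, Lemma \ref{stability} becomes
\[
\int_{-1}^1\Big(\big((\psi f^{1/2})'\big)^2-\tfrac12(\psi^2f')'-\tfrac18\psi^2f\ip{C_y}{C_y}\Big)\dd y\geq0 .
\]
Take $\psi^2=(1-y^2)/f$. The first term is $(1-y^2)^{-1}-1$, and the second integrates to $2$. With $y=-\tanh\sigma$, we obtain
\begin{equation}\label{energy}
\int_\R\big(1-\tfrac18\ip{C_\sigma}{C_\sigma}\big)\dd\sigma\geq0 .
\end{equation}

At $\Phi=1$ we have $\dd\log\|E\|_\Phi=\frac12\ip HC$. Since $G=(G\cap SO(m))P$, the action of $G$ moves any pair $(\Phi,\R E_2)$ to $(1,\R E)$. Hence
\[
\big|\partial_\sigma\log\|E_2\|_\Phi\big|\leq\big(\tfrac12\ip{C_\sigma}{C_\sigma}\big)^{1/2}\leq1+\tfrac18\ip{C_\sigma}{C_\sigma}.
\]
By \eqref{energy}, the integral of the right side over $[-R,R]$ is at most $4R+o(1)$. By \eqref{norm}, both $\|E_1\|_{\Phi(-R)}$ and $\|E_2\|_{\Phi(R)}$ are asymptotic to $4\ell e^{-2R}$. Part (1) of Lemma \ref{normalform}, which is purely algebraic, now gives
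\[
64|\Delta|=|\ip{E_1}{E_2}|\leq\|E_1\|_{\Phi(-R)}\,\|E_2\|_{\Phi(-R)}\leq16\ell^2+o(1).
\]
Thus $4\pi\ell\geq8\pi|\Delta|^{1/2}$. The bound for $A_-$ follows from \eqref{product}.
\qed

%==========================================
\section{An application to five-dimensional supergravity}\label{fived}
Consider a horizon with two rotational symmetries in five-dimensional $U(1)^3$ supergravity, which contains the minimal theory. As in the proof of Theorem \ref{thm1a}, after passing to a finite cover we can reduce along a circle which acts freely. The result is the STU model, with $\g=\mathfrak{so}(4,4)$ and $V=\R^2\otimes\R^2\otimes\R^2$; see \cite{cc}. Theorem \ref{thm1} applies, and its conclusions lift to five dimensions.

The only quartic invariants of $SL(2,\R)^3$ on $V$ are the multiples of Cayley's hyperdeterminant, and \eqref{sl3} fixes the multiple. If $(p^0,p^i,q_0,q_i)$, $i=1,2,3$, are the components of $\sqrt2\,Q$ in the usual symplectic basis, then
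\[
I_4=q_0p^1p^2p^3-p^0q_1q_2q_3+\sum_{i<j}p^iq_i\,p^jq_j-\frac14\Big(p^0q_0+\sum_ip^iq_i\Big)^2 .
\]
The entropy $\mathcal S=A/4G_{\mathrm N}$, where $G_{\mathrm N}$ is Newton's constant, is unchanged by the reduction. So \eqref{product} reads $\mathcal S_+\mathcal S_-=4\pi^2|J^2+I_4|$. In the standard dictionary \cite{gsy1,gsy2}, $p^0$ is the Chern number of the circle bundle and $q_0$ is the angular momentum along it. The $q_i$ are the electric charges and the $p^i$ are the dipole charges. All of them are measured on the horizon, as Page charges.

\subsection{Spherical horizons}
If $S=S^3$, the circle is the Hopf fibre, and we orient it so that $p^0=-1$. The gauge potentials can be taken to be globally smooth, so $p^i=0$. If $J_1$ and $J_2$ are the angular momenta in the two planes of rotation, then $q_0=\pm(J_2-J_1)$ and $J=\frac12(J_1+J_2)$. We obtain
\[
\mathcal S_+\mathcal S_-=4\pi^2\,|J_1J_2+q_1q_2q_3| .
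\]
This is the formula given in \cite{cgp} for the explicit three-charge black holes. It now holds for every non-degenerate spherical horizon with these symmetries.

\subsection{Black rings and black strings}
If $S=S^1\times S^2$, then $p^0=0$, and $J$ is the angular momentum on $S^2$. Thus
\[
\mathcal S_+\mathcal S_-=4\pi^2\,\Big|J^2+q_0p^1p^2p^3+\frac12\sum_{i<j}p^iq_i\,p^jq_j-\frac14\sum_i(p^iq_i)^2\Big| .
\]
This is the expression which Castro and Rodriguez \cite[(14)]{cr} predicted for the general black ring, with the charges and angular momenta understood as those of the horizon. No explicit solution is needed. In particular, the formulae of this section apply separately to each non-degenerate horizon in a configuration of several black holes and rings.

\end{document}
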